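# Equivalent pricing measures without semimartingales: three dates are possible, four are not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coviello and Russo proposed a pricing theory for non-semimartingales in which martingale measures are replaced by 𝒜-martingale measures, where 𝒜 is a restricted class of strategies. We prove that such measures exist in the models that motivated the theory, and we find exactly how much memory the strategies may have. For every H ∈ (1/2, 1), the mixed fractional Brownian motion W + B^H acquires exactly the three-dimensional marginals of Brownian motion after an equivalent change of measure. For H ≤ 3/4 this process is singular to Brownian motion and is not a semimartingale. In contrast, a Gaussian process that can be given the four-dimensional marginals in this way is equivalent to Brownian motion. This yields a fundamental theorem of asset pricing with a sharp threshold. In the singular models there is a pricing measure for strategies that remember two past prices, and a free lunch for strategies that remember three. The results cover general weakly singular Gaussian noise and local volatility. For strategies without memory they also cover non-Gaussian noise.

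## 1. Introduction

### 1.1 The question and previous results

A continuous price with no free lunch with vanishing risk for simple strategies is a semimartingale [10, Theorem 7.2]. Coviello and Russo [9] therefore restrict trading to a linear class 𝒜 and define gains by forward integrals. They call Q an *𝒜-martingale measure* if Q is equivalent to the physical measure and every gain has Q-mean zero. Their motivating log-price is a Brownian motion plus a noise of zero quadratic variation, such as B^H with H > 1/2.

Their pricing formula assumes that Q exists. This leaves two questions. Does Q exist in a given non-semimartingale model? How large can 𝒜 be?

The best previous results that I know are the following.

- W + B^H is equivalent to Brownian motion for H > 3/4 and is not a semimartingale for 1/2 < H ≤ 3/4 (Cheridito [7]). Cai, Chigansky and Kleptsyna [5] study general Gaussian noise with a weakly singular kernel.
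- Absence of arbitrage is known for Markovian, smooth path-dependent and simple strategies in various non-semimartingale models [1, 2, 8, 13, 15]. These results do not produce an equivalent pricing measure. The mixed model with 1/2 < H < 3/4 has approximate arbitrages [3].
- A *weak Brownian motion of order k* is a process with the k-dimensional marginals of Brownian motion. Föllmer, Wu and Yor [11] construct non-Brownian examples for every k, both equivalent and singular to Wiener measure. Their singular laws are built for the purpose, whereas a pricing measure must have the null sets of a prescribed model.
- Ichiba and Shi [12] prove an abstract Kreps–Yan theorem for rough-path markets. Under structural assumptions, they show that portfolios with unrestricted memory force a time-changed Brownian motion.

To my knowledge, Theorems 1–3 below are new. This includes the case of W + B^H with two dates.

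### 1.2 Prescribed null sets and prescribed marginals

Let Ω be the space of continuous paths on [0,1] starting at 0. Let X be the coordinate process and 𝕎 the Wiener measure. Write Q ∼ P for equivalence. Write Q ≡ₖ T if (X_{t₁}, …, X_{tₖ}) has the same law under Q and T for **all** t₁, …, tₖ.

We identify kernels with operators on L²[0,1]. If K is symmetric and bounded as an operator, with Id + K ≥ 0, let P_K be the centred Gaussian law with covariance
$$s\wedge t+\int_0^s\!\!\int_0^t K(u,v)\,dv\,du .$$
Let 𝒦 be the set of symmetric kernels such that, for some α ∈ (0,1) and C, c > 0,
$$|K(u,v)|\le C|u-v|^{\alpha-1},\qquad \mathrm{Id}+K\ge c\,\mathrm{Id}. \tag{1}$$
No smoothness or stationarity is assumed. The process W + νB^H, with independent summands and ν ≠ 0, has K = ν²H(2H−1)|u−v|^{2H−2}. This kernel is in 𝒦 for all H ∈ (1/2,1), and is square integrable exactly when H > 3/4. Further examples are given in [5].

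Call a probability T = F·𝕎 *regular* if F: Ω → (0,∞) is lower semicontinuous and F(x) ≥ c exp(−C‖x‖²_∞) for some c, C > 0. Wiener measure is regular.

**Theorem 1.** *Let T = F·𝕎 be regular.*

*(a) If K ∈ 𝒦, there is Q ∼ P_K with Q ≡₃ T.*

*(b) Suppose F ∈ L²(𝕎), and let P be any Gaussian law on Ω. If some Q ≪ P satisfies Q ≡₄ T, then P ∼ 𝕎.*

*(c) Let P be the law of W + Z, where Z is any continuous process independent of W with Z_t = O(t^γ) almost surely as t ↓ 0, for some γ > 1/2. Then there is Q ∼ P with Q ≡₁ T. In this generality, one date cannot be replaced by two.*

### 1.3 The market

The discounted price is S_t = Γ(X_t), where Γ is smooth, Γ′ > 0, and b = −Γ″/(2Γ′) is bounded together with all its derivatives. This includes the Bachelier and Black–Scholes models and smooth nondegenerate time-homogeneous local volatility models.

The physical law P of X is assumed to have quadratic variation [X]_t = t in the sense of [9]. We check in Section 7 that this holds when P ∼ P_K with K ∈ 𝒦. The gain of a strategy h is the forward integral
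$$G_t(h)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t h_s\,(S_{(s+\varepsilon)\wedge1}-S_s)\,ds ,$$
with the limit taken uniformly in probability (ucp).

Let 𝒜ₘ be the linear span of the strategies
$$h_t=\mathbf 1_{(r,r']}(t)\,\varphi(t,X_t,X_{t_1},\dots,X_{t_m}),\qquad t_1,\dots,t_m\le r<r'\le1. \tag{2}$$
Here φ is C¹ on [r,r′] × ℝ^{m+1}, and φ and its first derivatives grow at most exponentially. Each summand uses the current price and m past prices. The dates are arbitrary and may differ between summands.

A *free lunch with vanishing risk* in 𝒜ₘ is a sequence hⁿ ∈ 𝒜ₘ such that G₁(hⁿ) ≥ −εₙ for constants εₙ → 0, while G₁(hⁿ) does not tend to 0 in probability.

**Theorem 2.** *Let P ∼ P_K with K ∈ 𝒦, and let m ≥ 0. The following are equivalent.*

1. *There is an 𝒜ₘ-martingale measure.*
2. *There is no free lunch with vanishing risk in 𝒜ₘ.*
3. *Either m ≤ 2 or K ∈ L²([0,1]²).*

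*When they fail, 𝒜₃ generates nonnegative wealth processes whose initial capitals tend to 0 and whose terminal values tend to ∞ in probability.*

The proof gives more. In the mixed fractional Black–Scholes model, one equivalent measure reproduces the Black–Scholes price of every option that depends on at most three dates. For H ≤ 3/4, no equivalent measure does so for four dates.

**Theorem 3.**

*(a) If P is as in Theorem 1(c) and [Z] = 0, there is an 𝒜₀-martingale measure.*

*(b) If P is any Gaussian law with [X]_t = t, there is an 𝒜₃-martingale measure if and only if P ∼ 𝕎.*

*(c) Let P be the law of W_t + νB^H_t + μt with H ∈ (1/2,1). Then every strategy φ(t,X_t), with φ Borel and of at most exponential growth, is forward integrable. Its gains have mean zero under every 𝒜₁-martingale measure.*

The strategies in (c) include the class 𝒜_S of [9]. So the set of 𝒜_S-martingale measures of Coviello and Russo is nonempty in their motivating model, for every H ∈ (1/2,1).

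### 1.4 Method and standard tools

Up to a Hilbert–Schmidt error, we split K into small correlations between Brownian bridges on pairs of disjoint intervals. At each scale we multiply these correlations by a common random factor. The factor has mean zero, but equals 1 with high probability.

First-order terms cancel because the mean is zero. Higher-order terms involve at least four disjoint intervals, so three dates cannot detect them. The device of using more intervals than dates comes from [11]. Almost surely only finitely many factors differ from 1, and this preserves the null sets.

Let d denote the total variation norm distance. We use four standard results; see [4] for the first three.

- **Feldman–Hájek.** Consider Gaussian laws with mean ∫₀ᵗ μ, where μ ∈ L², and covariance ⟨A1_{[0,s]}, 1_{[0,t]}⟩, where A is bounded, positive and invertible. Two such laws are equivalent exactly when their operators differ by a Hilbert–Schmidt operator. Otherwise they are singular.
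- **Kakutani.** If Pᵢ ∼ Rᵢ and Σ d(Pᵢ,Rᵢ) < ∞, then ⊗Pᵢ ∼ ⊗Rᵢ.
- **Hypercontractivity.** If Uₙ belongs to the n-th Wiener chaos and p ≥ 2, then ‖ΣUₙ‖²_p ≤ Σ(p−1)ⁿ‖Uₙ‖²₂.
- **Carbery–Wright [6].** If q is a polynomial of degree at most 2 in a Gaussian vector and ‖q‖₂ > 0, then ℙ(|q| ≤ ε‖q‖₂) ≤ C√ε, with C universal.

Constants C may change from line to line. By Schur's test, a kernel bounded by C|u−v|^{α−1}1_{|u−v|≤δ} has operator norm O(δ^α).

## 2. Hiding one layer of correlations

For an interval I ⊂ [0,1], let
$$H_I=\Big\{f\in L^2[0,1]:\ \int_0^t f=0\ \text{ for all } t\in[0,1]\setminus I\Big\}.$$
Functions in H_I vanish a.e. outside I. Hence disjoint intervals give orthogonal spaces.

A *layer of size (N,a)* is a kernel
$$L(u,v)=\sum_j\big(k_j(u,v)+k_j(v,u)\big),\qquad k_j\in H_{I_j}\otimes H_{J_j},\quad \|k_j\|_2\le a,$$
with at most N terms, where all the intervals I_j, J_j are pairwise disjoint. Its operator norm is at most a.

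**Lemma 4.** *Let p ≥ 2, and let L be a layer of size (N,a) with 0 < a ≤ min(1/(2p), 1/256). There is R ∼ 𝕎 such that*
$$R\equiv_3\mathbb W,\qquad d(R,P_L)\le C_p\big(a^{1/2}+Na^{p/2}\big).$$

*Proof.* **The Gaussian density.** Take singular value decompositions k_j = Σ_l ρ_{jl} f_{jl} ⊗ g_{jl}, with orthonormal f_{jl} ∈ H_{I_j} and g_{jl} ∈ H_{J_j}. Then Σ_l ρ²_{jl} ≤ a². Under 𝕎, the sequences
$$\xi_j=\Big(\int f_{jl}\,dX\Big)_l,\qquad \eta_j=\Big(\int g_{jl}\,dX\Big)_l$$
together form a family of independent standard normal variables.

A standard normal pair with correlation ρ has, relative to an independent pair, the density
$$\lambda_\rho(x,y)=\sum_{n\ge0}\rho^n\mathsf h_n(x)\mathsf h_n(y).$$
This is Mehler's formula, with normalised Hermite polynomials $\mathsf h_n$. Put
$$1+\phi_j=\prod_l\lambda_{\rho_{jl}}(\xi_{jl},\eta_{jl}).$$
The partial products form a martingale. Hypercontractivity shows that they are bounded in L^p, hence convergent in L^p, and that
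$$\|\phi_j\|_p^2\le\prod_l\big(1-(p-1)^2\rho_{jl}^2\big)^{-1}-1\le(2pa)^2. \tag{3}$$
The density Π_j(1+φ_j) gives each pair (ξ_{jl}, η_{jl}) correlation ρ_{jl} and leaves all orthogonal coordinates unchanged. It is therefore dP_L/d𝕎.

Let E′_j and E″_j denote integration over ξ_j and over η_j. Both annihilate φ_j.

**Truncation.** Put δ = √a and
$$\psi_j=(1-E_j')(1-E_j'')\big(\phi_j\mathbf 1_{\{|\phi_j|\le\delta\}}\big).$$
Then ψ_j is a function of (ξ_j, η_j), with |ψ_j| ≤ 4δ and E′_jψ_j = E″_jψ_j = 0. By (3),
$$\|\phi_j-\psi_j\|_1\le4\delta^{1-p}\|\phi_j\|_p^p\le C_pa^{p/2}. \tag{4}$$

**The random factor.** Put ε = 8δ ≤ 1/2. Let θ equal 1 with probability 1−ε and −(1−ε)/ε with probability ε. Then Eθ = 0 and |θψ_j| ≤ 1/2. Define
$$\frac{dR}{d\mathbb W}=E_\theta\prod_j(1+\theta\psi_j)=1+\sum_{|A|\ge2}E[\theta^{|A|}]\prod_{j\in A}\psi_j. \tag{5}$$
This is a strictly positive probability density. Its L¹ distance from Π(1+ψ_j) is at most 2ε. Replacing the independent factors one at a time gives
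$$\Big\|\prod_j(1+\psi_j)-\prod_j(1+\phi_j)\Big\|_1\le\sum_j\|\psi_j-\phi_j\|_1 .$$
With (4), this proves the bound on d(R,P_L).

**The marginals.** Fix t₁, t₂, t₃, a bounded Borel function g, and a set A with |A| ≥ 2. The intervals I_j, J_j with j ∈ A are disjoint and there are at least four of them. So one of them contains none of the three dates. Say it is I_i; the case of J_i is the same.

By the definition of H_{I_i}, the sequence ξ_i is uncorrelated with X_{t₁}, X_{t₂}, X_{t₃}. It is also uncorrelated with all the other sequences ξ_j, η_j. By joint Gaussianity it is independent of all these variables together. Integrating over ξ_i first gives
$$E_{\mathbb W}\Big[g(X_{t_1},X_{t_2},X_{t_3})\prod_{j\in A}\psi_j\Big]=0.$$
By (5), R ≡₃ 𝕎. ∎

## 3. Decomposing a kernel into layers

**Lemma 5.** *Let D be symmetric with |D(u,v)| ≤ C|u−v|^{α−1}, where 0 < α < 1. There are layers L_{n,r}, for n ≥ 1 and 0 ≤ r < 18, of size (2^{n+3}, C′2^{−αn}), such that D − Σ L_{n,r} is Hilbert–Schmidt. The series converges in operator norm.*

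*Proof.* **Removing the variance.** Put
$$g(t)=\frac1t\int_0^tD(u,t)\,du,\qquad D'(u,v)=D(u,v)-g(u\vee v).$$
Since |g(t)| ≤ Ct^{α−1}, we have ‖D−D′‖²₂ = 2∫₀¹ t g(t)² dt < ∞. Since u∨v ≥ |u−v|, we also have |D′| ≤ C|u−v|^{α−1}. By construction,
$$\int_0^tD'(u,t)\,du=0\qquad\text{for all }t>0. \tag{6}$$

Let c(s,t) = ∫₀ˢ∫₀ᵗ D′. By (6) and symmetry, c(t,t) = 0. Consequently, for s < t,
$$c(s,t)=-\frac12\iint_{[s,t]^2}D',\qquad \partial_sc=\int_s^tD'(s,v)\,dv,\qquad \partial_tc=-\int_s^tD'(u,t)\,du ,$$
where the derivatives are weak derivatives. Thus
$$|c|\le C(t-s)^{1+\alpha},\qquad|\partial_sc|+|\partial_tc|\le C(t-s)^\alpha. \tag{7}$$

**A Whitney partition of unity.** Choose smooth nonnegative functions χ, supported in (1,4), and ω, supported in (−1,1), such that Σ_{n∈ℤ} χ(2ⁿx) = 1 for x > 0 and Σ_{j∈ℤ} ω(x−j) = 1. For n ≥ 1, ℓ = 2^{−n} and 0 ≤ j ≤ 2^{n+2}, put
$$w_{n,j}(s,t)=\chi\big((t-s)/\ell\big)\,\omega(4s/\ell-j).$$
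These functions form a locally finite partition of unity on {0 ≤ s < t ≤ 1}. The function w_{n,j} vanishes outside I_{n,j} × J_{n,j}, where
$$I_{n,j}=\tfrac\ell4\,(j-1,\,j+1)\cap[0,1],\qquad J_{n,j}=\tfrac\ell4\,(j+3,\,j+17)\cap[0,1].$$

With w = w_{n,j}, define
$$k_{n,j}=\partial_s\partial_t(wc)=wD'+\partial_sw\,\partial_tc+\partial_tw\,\partial_sc+c\,\partial_s\partial_tw.$$
By (7), |k_{n,j}| ≤ Cℓ^{α−1}. Its support has area at most Cℓ², so ‖k_{n,j}‖₂ ≤ Cℓ^α.

Since c vanishes on both axes,
$$\langle k_{n,j},\mathbf 1_{[0,s]}\otimes\mathbf 1_{[0,t]}\rangle=(wc)(s,t).$$
This is zero if s ∉ I_{n,j} or t ∉ J_{n,j}. The space H_I^⊥ is the closed span of the functions 1_{[0,s]} with s ∉ I. Hence k_{n,j} ∈ H_{I_{n,j}} ⊗ H_{J_{n,j}}.

For fixed n, the intervals with j in one residue class modulo 18 are pairwise disjoint. Therefore
$$L_{n,r}(u,v)=\sum_{j\equiv r\ (\mathrm{mod}\ 18)}\big(k_{n,j}(u,v)+k_{n,j}(v,u)\big)$$
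is a layer of the stated size.

Off the diagonal these layers sum to D′. The tail over n > M is bounded by C|u−v|^{α−1} and vanishes for |u−v| ≥ 2^{1−M}. Its operator norm therefore tends to 0. ∎

**Proposition 6.** *For any K, K′ ∈ 𝒦 there is Q ∼ P_K with Q ≡₃ P_{K′}.*

*Proof.* Let α be an exponent valid for both kernels, and let Id + K′ ≥ c Id. Apply Lemma 5 to D = K − K′, and fix p > 4/α.

For i = (n,r), put σᵢ² = 2^{−αn/2}. Then Lᵢ/σᵢ² is a layer of size (2^{n+3}, C′2^{−αn/2}). We keep only the indices with n ≥ n₀, where n₀ is so large that Lemma 4 applies to these layers and Σσᵢ² ≤ c/2.

Let Pᵢ = P_{Lᵢ/σᵢ²}, and let Rᵢ be the measure given by Lemma 4. Then Pᵢ ∼ 𝕎 ∼ Rᵢ and
$$\sum_id(P_i,R_i)\le C\sum_n\big(2^{-\alpha n/4}+2^{\,n-\alpha pn/4}\big)<\infty.$$

Let P_* be the centred Gaussian law with covariance operator Id + K′ − (Σσᵢ²)Id. By Kakutani's theorem, the two laws
$$\Pi=P_*\otimes\bigotimes_iP_i,\qquad \widetilde\Pi=P_*\otimes\bigotimes_iR_i$$
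of a sequence (Y_*, (Yᵢ)) are equivalent. Put
$$Y=Y_*+\sum_i\sigma_iY_i .$$
Under Π, each Yᵢ is Gaussian with E|Yᵢ(t)−Yᵢ(s)|² ≤ 2|t−s|. Kolmogorov's criterion gives supᵢ E‖Yᵢ‖_∞ < ∞. Since Σσᵢ < ∞, the series converges uniformly Π-almost surely, and hence also $\widetilde\Pi$-almost surely.

Under Π, the process Y is Gaussian with covariance operator Id + K′ + ΣLᵢ ≥ (c/2)Id. This operator differs from Id + K by a Hilbert–Schmidt operator, because only finitely many layers were discarded. So the law of Y under Π is equivalent to P_K. The same is then true of its law Q under $\widetilde\Pi$.

Under $\widetilde\Pi$, the Yᵢ are independent weak Brownian motions of order 3. At any three dates, Y is thus a sum of independent centred Gaussian vectors, whose covariances add up to that of P_{K′}. ∎

Taking K = 0 gives a result in the opposite direction. For every H ∈ (1/2,1), some semimartingale equivalent to Brownian motion has all the three-dimensional marginals of W + B^H.

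## 4. General targets and proof of Theorem 1(a)

For 0 < τ < 1, write $\bar\tau=\sqrt{1-\tau^2}$.

**Lemma 7.** *Let P be a law on Ω. Suppose that for each τ ∈ (0,1) there is a weak Brownian motion V of order k, independent of W, such that the law of $\bar\tau W+\tau V$ is equivalent to P. Then for every regular T there is Q ∼ P with Q ≡ₖ T.*

*Proof.* Let 𝔉 be the set of positive multiples of regular densities. Define the Ornstein–Uhlenbeck operator $O_\tau f(x)=Ef(\bar\tau x+\tau W)$. For F ∈ 𝔉, put
$$f_\tau(y)=\inf_{x\in\Omega}F(x)\exp\big(\|y-\bar\tau x\|_\infty^2/\tau\big).$$
This is an upper semicontinuous function of y, and
$$O_\tau f_\tau\le\kappa_\tau F,\qquad\text{where }\kappa_\tau=Ee^{\tau\|W\|_\infty^2}\to1\text{ as }\tau\to0.$$
For ‖x‖_∞ ≤ M we have
$$f_\tau(\bar\tau x+\tau W)\le F(0)\exp\big(2M^2/\tau+2\tau\|W\|_\infty^2\big).$$
By the reverse Fatou lemma, O_τf_τ is upper semicontinuous for small τ.

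For small τ, the lower bound on F shows that the expression under the infimum is at least
$$c\exp\big(-4C\|y\|_\infty^2+\|y-\bar\tau x\|_\infty^2/(2\tau)\big).$$
Hence f_τ > 0. Moreover, this bound tends to ∞ uniformly over those x with $\|y-\bar\tau x\|_\infty\ge\tau^{1/4}$, while the remaining x converge to y. Lower semicontinuity gives liminf_{τ→0} f_τ(y) ≥ F(y).

By Fatou's lemma we can choose a small τ with κ_τ ≤ 3/2 and ∫f_τ d𝕎 ≥ ½∫F d𝕎. Put F₁ = F − ½O_τf_τ. Then F₁ is lower semicontinuous, F₁ ≥ F/4, and ∫F₁ d𝕎 ≤ ¾∫F d𝕎. In particular F₁ ∈ 𝔉.

Start from the density of T and iterate. We obtain
$$F=\tfrac12\sum_iO_{\tau_i}f_i\quad\text{in }L^1(\mathbb W),\qquad f_i>0.$$
The operator O_τ is symmetric with respect to 𝕎. So this identity says that
$$T=\sum_i\pi_i\,\mathrm{Law}(\bar\tau_iY_i+\tau_iW),$$
where the πᵢ are probability weights and Yᵢ is independent of W, with density proportional to fᵢ. In particular Law(Yᵢ) ∼ 𝕎.

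Take Vᵢ as in the hypothesis for τᵢ, independent of Yᵢ, and put
$$Q=\sum_i\pi_i\,\mathrm{Law}(\bar\tau_iY_i+\tau_iV_i).$$
Each law in this sum is equivalent to P, and Q ≡ₖ T. ∎

*Proof of Theorem 1(a).* Given τ, put K_τ = τ^{−2}K·1_{|u−v|<δ}, with δ so small that the operator norm of K_τ is at most 1/2. Then K_τ ∈ 𝒦. Proposition 6 gives a weak Brownian motion V of order 3 whose law is equivalent to P_{K_τ}.

The law of $\bar\tau W+\tau V$ is then equivalent to P_{τ²K_τ}. This is equivalent to P_K, because K − τ²K_τ is a bounded kernel. Now apply Lemma 7. ∎

## 5. Four dates: proof of Theorem 1(b)

Let 𝒫 be the space of polynomials of degree at most 2 in finitely many coordinates X_t. For a step function f, write X(f) = ∫f dX. If F ∈ L²(𝕎), then Cauchy–Schwarz and hypercontractivity give
$$E_Tq^2\le9\|F\|_2\,E_{\mathbb W}q^2\qquad(q\in\mathcal P). \tag{8}$$

**Lemma 8.** *Suppose P is Gaussian and E_P q² ≤ C E_𝕎 q² for all q ∈ 𝒫. Then P has mean ∫₀ᵗ μ with μ ∈ L², and covariance operator Id + K with K Hilbert–Schmidt.*

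*Proof.* Taking q = X(f) gives a function μ ∈ L² and a bounded symmetric operator M such that
$$E_PX(f)=\langle\mu,f\rangle,\qquad E_P[X(f)X(g)]=\langle Mf,g\rangle.$$
Let (eᵢ) be the Haar basis, and put
$$B_{ij}=\langle(M-\mathrm{Id})e_i,e_j\rangle,\qquad q=\sum_{i,j\le n}B_{ij}\big(X(e_i)X(e_j)-\delta_{ij}\big).$$
With Σₙ = Σ_{i,j≤n} B²_{ij}, we have E_P q = Σₙ and E_𝕎 q² = 2Σₙ. Hence Σₙ² ≤ 2CΣₙ for every n. So M − Id is Hilbert–Schmidt, and so is K = M − Id − μ⊗μ. ∎

Now let Q ≪ P with Q ≡₄ T. By absolute continuity and the Carbery–Wright inequality, there is ε > 0 such that
$$Q\big(|q|\ge\varepsilon\|q\|_{L^2(P)}\big)\ge\tfrac12\qquad\text{for all }q\in\mathcal P .$$
Therefore
$$E_Pq^2\le2\varepsilon^{-2}E_Qq^2. \tag{9}$$
Each monomial of q² involves at most four dates, so E_Q q² = E_T q². By (8) and (9), Lemma 8 applies.

It remains to show that Id + K is injective. Suppose (Id+K)f = 0, and take step functions fₙ → f in L². Then X(fₙ) → ⟨μ,f⟩ in P-probability, hence in Q-probability. By (8) the sequence is Cauchy in L²(Q). Thus
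$$E_T\big(X(f_n)-\langle\mu,f\rangle\big)^2=E_Q\big(X(f_n)-\langle\mu,f\rangle\big)^2\to0.$$
Since T ∼ 𝕎, the Wiener integral of f is 𝕎-almost surely constant. So f = 0.

By the Fredholm alternative, Id + K is invertible. The Feldman–Hájek theorem now gives P ∼ 𝕎. ∎

## 6. Arbitrary noise: proof of Theorem 1(c)

Fix β with 1/2 < β < min(γ,1), and put |z|_β = sup_{t>0} |z(t)|/t^β.

We use two published facts.

- **Superposition [17, Theorem 2.5].** Let (r_t) be a weakly continuous curve of probabilities solving ∂_t r = ½∂²_x r − ∂_x(ur), with ∫∫|u| dr_t dt < ∞. Then (r_t) is the family of marginals of a weak solution of dX = u(t,X)dt + dW.
- **Absolute continuity [14, Chapter 7].** If such a solution starts at 0 and ∫u(t,X_t)² dt < ∞ almost surely, its law is absolutely continuous with respect to 𝕎. If the integral is also finite 𝕎-almost surely, the two laws are equivalent.

**Lemma 9.** *There are a₀, C > 0 with the following property. If z ∈ C¹[0,1] and |z|_β ≤ a, where 0 < a ≤ a₀, then there is R ∼ 𝕎 with R ≡₁ 𝕎 and d(R, Law(W+z)) ≤ Ca.*

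*Proof.* Let λ(t) = at^{2β−2}, and let U solve dU = dW − λU dt with U₀ = 0. Its variance is
$$v(t)=\int_0^t\exp\Big(-2\int_s^t\lambda\Big)ds,\qquad\text{so that}\qquad c\,a\,t^{2\beta}\le t-v(t)\le C\,a\,t^{2\beta}.$$
Since ∫₀¹ λ(t)² t dt ≤ Ca², the law of U is equivalent to 𝕎 and has relative entropy at most Ca². Put P′ = Law(U+z). Then P′ ∼ 𝕎, and Pinsker's inequality gives d(P′, Law(W+z)) ≤ Ca.

Let g_t and n_t be the densities of N(z(t), v(t)) and N(0,t). For small a,
$$\sup_x\frac{g_t(x)}{n_t(x)}=\sqrt{\frac t{v(t)}}\,\exp\frac{z(t)^2}{2(t-v(t))}\le1+C_1a.$$
Choose a₀ so small that ε = 2C₁a < 1, and put
$$r_t=\frac{n_t-(1-\varepsilon)g_t}{\varepsilon}.$$
This is a probability density with r_t ≥ n_t/2 ≥ g_t/4. The curve is weakly continuous and starts at δ₀.

The densities g_t solve the Fokker–Planck equation with drift u₀(t,x) = z′(t) − λ(t)(x − z(t)). Hence r_t solves it with drift u = −(1−ε)u₀g/(εr). Moreover
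$$\iint u^2r\le4\varepsilon^{-2}\iint u_0^2\,g<\infty.$$
The two facts above give R′ ≪ 𝕎 with marginals r_t. Take R = (1−ε)P′ + εR′. ∎

*Proof of Theorem 1(c).* The hypothesis on Z also holds for Z/τ. By Lemma 7 it therefore suffices to treat T = 𝕎.

The paths of Z lie in the Banach space {z ∈ Ω : z(t)/t^β → 0 as t ↓ 0}, with norm |·|_β. This space contains a dense sequence of C¹ functions. Let Z^{(n)} be the first member of that sequence within a₀4^{−n−2} of Z. Put ζ₀ = Z^{(0)} and ζₙ = Z^{(n)} − Z^{(n−1)}. Then Z = Σζₙ, each ζₙ takes countably many values, and |ζₙ|_β ≤ a₀4^{−n} for n ≥ 1.

Let σ₀ = √(2/3) and σₙ = 2^{−n} for n ≥ 1, so that Σσₙ² = 1. Conditionally on Z, consider two product laws for a sequence (Yₙ).

- Under the first, Yₙ has the law of W + ζₙ/σₙ for every n ≥ 0.
- Under the second, Y₀ has law 𝕎. For n ≥ 1, Yₙ has the law given by Lemma 9 for z = ζₙ/σₙ and a = a₀2^{−n}.

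Both laws depend measurably on Z, since each ζₙ is countably valued. They are equivalent by Kakutani's theorem, and remain so after integrating over Z.

Under the first law, ΣσₙYₙ converges uniformly and has law P. Under the second law it therefore also converges uniformly. Its value at t is N(0,t), even conditionally on Z. Its law is the required Q.

For the last assertion, take a deterministic z that satisfies the hypothesis but is not in the Cameron–Martin space. Suppose Q ∼ Law(W+z) and Q ≡₂ 𝕎. Inequality (9) uses only absolute continuity. Applied to q = X(f), it gives |∫f dz| ≤ C‖f‖₂ for all step functions f. This puts z in the Cameron–Martin space, a contradiction. ∎

## 7. Proofs of the financial results

### 7.1 Quadratic variation

Let K ∈ 𝒦 and Δ_s = X_{(s+ε)∧1} − X_s. Under P_K, condition (1) gives EΔ_s² = ε + O(ε^{1+α}) for s ≤ 1−ε. It also gives
$$|E\Delta_s\Delta_u|\le C\varepsilon,\qquad\int_0^1|E\Delta_s\Delta_u|\,du\le C\varepsilon^2.$$
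So ε^{−1}∫₀ᵗ Δ_s² ds has mean tending to t and variance O(ε). It is increasing in t, so the convergence to t is ucp. Thus [X]_t = t under every P ∼ P_K.

### 7.2 Martingale measures and marginals

From now on, T is the law of dX = b(X)dt + dW with X₀ = 0. Under T we have dS = Γ′(X)dW, so T is the classical risk-neutral model. Its density is
$$F=\exp\Big(\int_0^{X_1}b(x)\,dx-\frac12\int_0^1(b'+b^2)(X_t)\,dt\Big).$$
Hence T is regular and F ∈ L²(𝕎). Also Γ, 1/Γ′ and their derivatives grow at most exponentially.

The next lemma extends the one-date characterisation in [9, Section 4.2].

**Lemma 10.** *Suppose [X]_t = t under P. A probability Q ∼ P is an 𝒜ₘ-martingale measure if and only if Q ≡_{m+1} T.*

*Proof.* For h as in (2), put Y = (X_{t₁}, …, X_{tₘ}) and Φ(t,x,y) = ∫₀ˣ φ(t,u,y)Γ′(u) du. Apply Itô's formula for processes of finite quadratic variation ([16]; see also [9, Section 2]). For r ≤ t ≤ r′ it gives
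$$G_t(h)=\Phi(t,X_t,Y)-\Phi(r,X_r,Y)-\int_r^t\big(\partial_s+\tfrac12\partial_x^2+b\,\partial_x\big)\Phi(s,X_s,Y)\,ds. \tag{10}$$
The two boundary terms and the integrand each depend on at most m+1 dates and grow at most exponentially. If Q ≡_{m+1} T, the right side therefore has the same mean under Q as under T. Under T it is a square-integrable Itô integral, so this mean is zero.

Conversely, let ξ = f(X_{t₁}, …, X_{t_{m+1}}), where 0 = t₀ ≤ t₁ ≤ … ≤ t_{m+1} and f is smooth with derivatives of polynomial growth. For t ∈ [tᵢ, t_{i+1}], the transition kernels of T give
$$E_T[\xi\mid X_s,\ s\le t]=v_i(t,X_t,X_{t_1},\dots,X_{t_i}).$$
Because b and its derivatives are bounded, vᵢ is smooth, has derivatives of polynomial growth, and solves (∂_t + ½∂²_x + b∂_x)vᵢ = 0. The strategy equal to ∂_x vᵢ/Γ′ on (tᵢ, t_{i+1}] belongs to 𝒜ₘ. By the same Itô formula, P-almost surely,
$$E_T\xi+G_t(h)=v_i(t,X_t,X_{t_1},\dots,X_{t_i})\ \text{ on }[t_i,t_{i+1}],\qquad E_T\xi+G_1(h)=\xi. \tag{11}$$
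So every 𝒜ₘ-martingale measure satisfies E_Q ξ = E_T ξ. Such functions f determine the (m+1)-dimensional marginals. ∎

Theorem 3(a) follows from Lemma 10 and Theorem 1(c). Theorem 3(b) follows from Lemma 10 and Theorem 1(b), together with the choice Q = T when P ∼ 𝕎.

### 7.3 Proof of Theorem 2

**3 ⇒ 1.** If m ≤ 2, use Theorem 1(a) and Lemma 10. If K ∈ L², then P ∼ 𝕎 ∼ T, and we take Q = T.

**1 ⇒ 2.** If G₁(hⁿ) ≥ −εₙ and E_Q G₁(hⁿ) = 0, then E_Q|G₁(hⁿ)| ≤ 2εₙ. So the gains tend to zero in probability.

**2 ⇒ 3.** Suppose m ≥ 3 and K ∉ L². By Lemma 8 there are qₙ ∈ 𝒫 with
$$E_{\mathbb W}q_n^2\to0,\qquad E_{P_K}q_n^2\to\infty .$$
By (8), E_T qₙ² → 0. By Carbery–Wright, qₙ² → ∞ in P_K-probability, and hence in P-probability.

Each monomial of qₙ² involves at most four dates. Add the strategies that replicate these monomials in (11). This gives hⁿ ∈ 𝒜₃ replicating qₙ² from the initial capital E_T qₙ².

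The wealth at time t is obtained by fixing the path up to t and integrating qₙ² against the transition kernels of T. It is therefore nonnegative. This gives a free lunch with vanishing risk and proves the last assertion of the theorem. ∎

### 7.4 Proof of Theorem 3(c)

Put Z = νB^H and α = 2H−1, and fix p > max(4, 2/α). For h_s = φ(s,X_s), let I^ε(h) be the regularised integral in the definition of G(h). Set
$$\|h\|=\Big(\int_0^1E_P|h_s|^{2p}\,ds\Big)^{1/(2p)}.$$
We first prove that, uniformly in ε,
$$E_P\sup_t|I^\varepsilon_t(h)|\le C\|h\|. \tag{12}$$

Let f_s = h_sΓ′(X_s), so that ∫₀¹ E|f_s|^p ds ≤ C‖h‖^p. Write Δ_s for an increment over [s, (s+ε)∧1]. Taylor's formula gives
$$\Delta_sS=\Gamma'(X_s)(\Delta_sW+\Delta_sZ)+e_s,\qquad\|e_s\|_2\le C\varepsilon.$$
The contribution of e_s satisfies (12) by Cauchy–Schwarz.

The contribution of W is the average, over u ∈ [0,ε), of the martingale transforms Σ_{u+iε≤t} f_{u+iε}Δ_{u+iε}W. The inequalities of Doob and Jensen bound the second moment of its supremum by 4∫₀¹ E f_s² ds.

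For the contribution of Z, put D_s = Δ_sZ/ε. The kernel of Z gives, uniformly in ε,
$$|\mathrm{Cov}(D_s,X_v-X_u)|\le C|v-u|^\alpha,\qquad|ED_sD_t|\le C|t-s|^{\alpha-1}.$$
Fix 0 < s < t. The vector (X_s/√s, (X_t−X_s)/√(t−s)) has covariance matrix at least the identity. Let M and M′ be the conditional means of D_s and D_t given (X_s,X_t). They are centred Gaussian variables with variances at most C(s^{2α−1} + (t−s)^{2α−1}). Gaussian conditioning gives
$$E[D_sD_t\mid X_s,X_t]=ED_sD_t+MM'-E[MM'].$$
The L² norm of this variable is at most C(s^{α−1} + (t−s)^{α−1}). Since f_s f_t is a function of (X_s,X_t), Hölder's inequality yields
$$E\Big(\int_r^{r'}f_sD_s\,ds\Big)^2\le C\iint_{r<s<t<r'}\|f_s\|_4\|f_t\|_4\big(s^{\alpha-1}+(t-s)^{\alpha-1}\big)\,ds\,dt\le C\|h\|^2(r'-r)^{1+\alpha-2/p}.$$
The exponent exceeds 1. Kolmogorov's criterion completes the proof of (12).

Choose smooth compactly supported φₙ converging to φ in L^{2p} of the finite measure dt ⊗ (Law_P(X_t) + Law_T(X_t)). Let hⁿ_t = φₙ(t,X_t). Each hⁿ is forward integrable by Itô's formula. By (12), so is h, and G(hⁿ) → G(h) ucp.

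Let Q be an 𝒜₁-martingale measure, so that Q ≡₂ T. By (10), the second moment of a gain from 𝒜₀ depends only on two-dimensional marginals. Hence
$$E_Q\,G_t(h^n-h^l)^2=E_T\int_0^t(h^n_s-h^l_s)^2\,\Gamma'(X_s)^2\,ds\longrightarrow0\qquad(n,l\to\infty).$$
Thus G_t(hⁿ) → G_t(h) in L²(Q), and E_Q G_t(h) = 0. ∎

## 8. Two remarks

**The change of measure must have infinite entropy.** Let P be the law of W + B^H with 1/2 < H < 3/4, and put α = 2H−1. Let Q ≡₂ 𝕎, and define
$$V_N=N\sum_{i=1}^N(X_{i/N}-X_{(i-1)/N})^2-N.$$
Then E_Q V_N = 0 and E_P V_N = N^{1−α}. Diagonalising this quadratic form gives, for λ > 0,
$$\log E_Pe^{-\lambda V_N}\le-\lambda N^{1-\alpha}+C\lambda^2N .$$
The entropy inequality with λ = N^{−α}/(2C) shows that the relative entropy of Q with respect to P is at least N^{3−4H}/(4C), for every N. It is therefore infinite. In particular, Q cannot be obtained by an equivalent Gaussian change of measure, or by a density in any L^q(P) with q > 1.

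**Scope.** The Gaussian hypothesis in Theorem 1(b) cannot be dropped, because singular weak Brownian motions of every order exist [11]. I do not determine which non-Gaussian noises allow two or three dates.

## References

1. C. Bender, Simple arbitrage, *Ann. Appl. Probab.* 22 (2012).
2. C. Bender, T. Sottinen, E. Valkeila, Pricing by hedging and no-arbitrage beyond semimartingales, *Finance Stoch.* 12 (2008).
3. C. Bender, T. Sottinen, E. Valkeila, Fractional processes as models in stochastic finance, arXiv:1004.3106.
4. V. I. Bogachev, *Gaussian Measures*, AMS, 1998.
5. C. Cai, P. Chigansky, M. Kleptsyna, Mixed Gaussian processes: a filtering approach, *Ann. Probab.* 44 (2016).
6. A. Carbery, J. Wright, Distributional and L^q norm inequalities for polynomials over convex bodies in ℝⁿ, *Math. Res. Lett.* 8 (2001).
7. P. Cheridito, Mixed fractional Brownian motion, *Bernoulli* 7 (2001).
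8. R. Coviello, C. Di Girolami, F. Russo, On stochastic calculus related to financial assets without semimartingales, arXiv:1102.2050.
9. R. Coviello, F. Russo, Modeling financial assets without semimartingales, arXiv:math/0606642.
10. F. Delbaen, W. Schachermayer, A general version of the fundamental theorem of asset pricing, *Math. Ann.* 300 (1994).
11. H. Föllmer, C.-T. Wu, M. Yor, On weak Brownian motions of arbitrary order, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000).
12. T. Ichiba, Q. Shi, Unbiased rough integrators and no free lunch in rough-path-based market models, arXiv:2509.14529.
13. R. Jarrow, P. Protter, H. Sayit, No arbitrage without semimartingales, *Ann. Appl. Probab.* 19 (2009).
14. R. Liptser, A. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.
15. Yu. Mishura, E. Valkeila, The absence of arbitrage in a mixed Brownian–fractional Brownian model, *Proc. Steklov Inst. Math.* 237 (2002).
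16. F. Russo, P. Vallois, The generalized covariation process and Itô formula, *Stochastic Process. Appl.* 59 (1995).
17. D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, *Electron. J. Probab.* 21 (2016).
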